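# The HOMFLYPT skein module of $S^1\times S^2$ and of connected sums

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Jones [J] obtained the HOMFLYPT polynomial from a Markov trace on the Hecke algebras of type $\mathcal A$. Lambropoulou [L] carried this construction to the solid torus by means of the generalized Hecke algebra of type $\mathcal B$. Her trace recovers the skein module of the solid torus, which had been computed in [HK, T]. The next step proposed in [L] is to impose invariance under slides over a surgery curve, and so to reach the manifolds $L(p,1)$ and then arbitrary 3-manifolds.

For $p\ge1$ the skein module of $L(p,1)$ is free, by Gabrovšek and Mroczkowski [GM]. For $p=0$ the manifold is $S^1\times S^2$, and much less is known. Gilmer and Zhong [GZ1] proved, over a ring in which the quantum integers are invertible, that the skein module is torsion modulo the empty link. They could not decide whether the torsion submodules in their theorem are nonzero. Diamantis [D] revisited the problem with the method of [L] and leaves the description of the torsion open. For the Kauffman bracket the corresponding problem was solved in [HP]. Connected sums are in a similar state: their skein module is a tensor product after a further localization [GZ2], but that localization hides the effect of the separating sphere.

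In this paper we determine the skein module of $S^1\times S^2$ in the setting of [GZ1], and we give an exact formula for connected sums.

In more detail, let $\{n\}=q^n-q^{-n}$ and
$$R=\mathbb Z\big[x^{\pm1},a^{\pm1},q^{\pm1},\{n\}^{-1}\ (n\ge1)\big].$$
Let $S(M)$ be the HOMFLYPT skein module of $M$ over $R$ (Definition 1). We prove that
$$S(S^1\times S^2)\ \cong\ R\ \oplus\bigoplus_{m,n\ge0}\ \bigoplus_{k\in\mathbb Z}\ R\big/\big(a^2-q^{2(m-n)},\ x^{2k(m-n)}q^{2k}-1\big).$$
The summand indexed by $(m,n,k)$ is detected by the quantum supergroup $U_q(\mathfrak{gl}(m|n))$ and the $k$-th power of its Berezinian. We also compute the image of every element of the Young idempotent basis of the solid torus. This solves the slide equations for $p=0$ over $R$.

For connected sums we compute the skein theory of $S^2\times I$ with equally many upward and downward strands. It is torsion-free, and it is described by Young's lattice, with one factor $a^2-q^{2(i-j)}$ for each box $(i,j)$. This gives a presentation of $S(M_1\#M_2)$ for arbitrary $M_1,M_2$. It also leads to the following: *for every $M$ and every $N\ge 1$, the $GL_N$ skein module of $M$ is a direct summand of $S(M\#(S^1\times S^2))$.*

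The quantum integers are inverted throughout. So we do not determine the torsion supported at roots of unity, and the problem over $\mathbb Z[v^{\pm1},z^{\pm1}]$ is not fully solved here.

Our use of Young idempotents and of eigenvalues of loops around them comes from [GZ1, GZ2]. The spanning set of Section 2 is the triangular decomposition of Brundan [Br]. The link between the skein theory of the sphere and transparent objects is in [GJS, Proposition 4.4]. The pairs of rectangles in Section 4 also occur in Sergeev's invariant theory for $\mathfrak{sl}(m|n)$ [Se].

Section 2 gives a spanning set for tangles in a cylinder, and Section 3 treats $S^2\times I$. In Section 4 we construct the traces. Section 5 shows that they form a complete system for $S^1\times S^2$, and Section 6 treats connected sums.

## 2. A spanning set for tangles in a cylinder

**Definition 1.** Put $z=\{1\}$ and $\delta=(a-a^{-1})/z$. For an oriented 3-manifold $M$, the module $S(M)$ is spanned over $R$ by isotopy classes of framed oriented links, including the empty link, subject to the following relations:

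- $x^{-1}L_+-xL_-=zL_0$;
- a positive curl is the factor $xa$;
- a separate trivial circle is the factor $\delta$.

Relative skein modules are defined in the same way, using tangles.

This is the module of [GZ1], with $v=a^{-1}$ and $s=q$. Setting $x=a^{-1}$ gives the unframed third skein module considered in [L].

A box $\square=(i,j)$ of a Young diagram lies in row $i$ and column $j$, and has content $c(\square)=j-i$. We write $r\times s$ for the rectangle with $r$ rows and $s$ columns, which is empty if $rs=0$. Put
$$b_N=a^2-q^{2N},\qquad b_\square=b_{-c(\square)}.$$
We shall often use that $q^{2N}-q^{2N'}$ is a unit for $N\ne N'$. In particular $(b_N,b_{N'})=R$.

Let $\mathcal C$ be the skein category of the disc. Its objects are words in $\uparrow$ and $\downarrow$, and its morphisms are the relative skein modules of $D^2\times I$. We adjoin direct sums and images of idempotents. This is a ribbon category, with unit $\mathbf 1$, twist $\theta$ and double braiding $D_{X,Y}$. The algebra $\operatorname{End}(\uparrow^n)$ is the Hecke algebra of type $\mathcal A$. We use the following standard facts about it (see [AM, Bl, Mo] and [GZ1, §3]).

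**(H1)** For each partition $\lambda$ there is a summand $V_\lambda$ of $\uparrow^{|\lambda|}$. We have $\operatorname{End}(V_\lambda)=R$ and $\operatorname{Hom}(V_\lambda,V_\mu)=0$ for $\lambda\ne\mu$. Moreover $V_\kappa\otimes\uparrow\ \cong\bigoplus_\square V_{\kappa+\square}$.

**(H2)** On the summand $V_{\kappa+\square}$, the double braiding $D_{V_\kappa,\uparrow}$ is the scalar $x^{2|\kappa|}q^{2c(\square)}$.

**(H3)** The unknot coloured by $V_\lambda$ has the value
$$\Delta_\lambda=\prod_{\square\in\lambda}\frac{aq^{c(\square)}-a^{-1}q^{-c(\square)}}{\{h(\square)\}},$$
where $h$ is the hook length. This is a unit times $\prod_{\square\in\lambda}b_\square$.

**(H4)** A meridian linking the strands of $V_\lambda$ positively acts on it by $x^{2|\lambda|}(\delta+zaC_\lambda)$, where $C_\lambda=\sum_{\square\in\lambda}q^{2c(\square)}$.

The same statements hold for the duals $V_\lambda^*$, with $\downarrow$ in place of $\uparrow$.

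Put $P_{\lambda\mu}=V_\lambda\otimes V_\mu^*$ and $P_\lambda=P_{\lambda\lambda}$. We call $|\lambda|+|\mu|$ the *size* and $|\lambda|-|\mu|$ the *winding number* of $P_{\lambda\mu}$.

For $\lambda=\kappa+\square$ fix an inclusion $i:V_\lambda\to V_\kappa\otimes\uparrow$ and a projection $p$ with $pi=\mathrm{id}$. Let $i',p'$ be the corresponding maps for $\mu=\nu+\square'$. A single cup or cap between the two blocks gives morphisms
$$u=(p\otimes i'^*)(1\otimes\mathrm{cup}\otimes1):P_{\kappa\nu}\to P_{\lambda\mu},$$
$$d=(1\otimes\mathrm{cap}\otimes1)(i\otimes p'^*):P_{\lambda\mu}\to P_{\kappa\nu}.$$

**Lemma 1.** *Every word is a direct sum of objects $P_{\lambda\mu}$. Every morphism between two such objects is a linear combination of composites $u\cdots u\,d\cdots d$, where either string may be empty.*

*Proof.* The braiding makes every word isomorphic to some $\uparrow^k\downarrow^l$, so the first claim follows from (H1).

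A tangle from $\uparrow^k\downarrow^l$ to $\uparrow^{k'}\downarrow^{l'}$ determines a matching of its endpoints. Each matching is realized by a model diagram consisting of five layers: braids on the two blocks, nested caps between the blocks, braids, nested cups, and braids. We choose the model so that no arc crosses itself and the arcs lie one above another.

By crossing changes, any diagram with the same matching becomes isotopic to the model, up to curls and separate trivial circles. Each crossing change produces one extra term with fewer crossings. By induction the models span.

Now decompose every intermediate word of a model into objects $P_{\lambda\mu}$. By (H1), the components of the braids are scalars or zero, those of a cap are multiples of $d$, and those of a cup are multiples of $u$. $\square$

Consider the functor $\Omega=\operatorname{Hom}_{\mathcal C}(\mathbf 1,-)$. We have $\Omega(P_{\lambda\mu})=\operatorname{Hom}(V_\mu,V_\lambda)$. This is zero for $\lambda\neq\mu$, and $\Omega(P_\lambda)$ is free on the coloured cup $\mathrm{coev}_\lambda$. With these bases, $\Omega$ assigns an element of $R$ to each morphism $P_\lambda\to P_\mu$.

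For $u:P_\kappa\to P_\lambda$, $d:P_\lambda\to P_\kappa$ and the coloured cap $\mathrm{ev}_\lambda:P_\lambda\to\mathbf 1$, we find
$$\Omega(u)=1,\qquad\Omega(d)=\Delta_\lambda/\Delta_\kappa,\qquad \Omega(\mathrm{ev}_\lambda)=\Delta_\lambda. \tag{1}$$
Indeed, the first value is $pi$ and the second is the partial trace of $ip$. By (H3), $\Omega(d)$ is a unit times $b_\square$.

## 3. Tangles in $S^2\times I$

Let $\mathcal S$ be the skein category of $S^2=D^2\cup\{\infty\}$, again with direct sums and images of idempotents. The functor $\mathcal C\to\mathcal S$ is full, and we use the same names for objects and morphisms in both categories.

A generic isotopy in $S^2\times I$ crosses the line $\{\infty\}\times I$ finitely often. At each crossing one strand acquires a loop around all the other strands at that level, together with two full twists. Hence $\mathcal S$ is obtained from $\mathcal C$ by imposing
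$$D_{X,Y}\,(1\otimes\theta_Y^2)=\mathrm{id}_{X\otimes Y}\qquad\text{for all }X\text{ and }Y\in\{\uparrow,\downarrow\}. \tag{2}$$
These are the slides over the surgery curve; compare [GZ1, §2]. The functor $\Omega$ factors through $\mathcal S$, because $S^2\times I$ with one end filled in is a ball.

**Lemma 2.** *Let $w=|\lambda|-|\mu|$. The following hold for $P_{\lambda\mu}$ in $\mathcal S$.*

(i) *The element $x^{2w}(\delta+zaC_\lambda)-(\delta+zaC_\mu)$ annihilates the identity.*

(ii) *If $\square$ is a removable box of $\lambda$, then $(x^{2w}a^2q^{2c(\square)}-1)\,\mathrm{id}$ is a sum of morphisms factoring through objects $P_{\lambda-\square,\,\mu-\square'}$.*

(iii) *If $\square'$ is a removable box of $\mu$, then $(x^{-2w}a^2q^{2c(\square')}-1)\,\mathrm{id}$ is a sum of morphisms factoring through objects $P_{\lambda-\square,\,\mu-\square'}$.*

*Proof.* (i) Take a circle in a level sphere that separates $V_\lambda$ from $V_\mu^*$, oriented so that it links $V_\lambda$ positively. Seen from the complementary disc, it is a meridian linking the downward strands of $V_\mu^*$ positively. Evaluate it in both ways by (H4).

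(ii) Put $\kappa=\lambda-\square$. Relation (2) for the middle strand of $V_\kappa\otimes\uparrow\otimes V_\mu^*$ reads
$$x^2a^2\,(1\otimes D_{\uparrow,V_\mu^*})(D_{V_\kappa,\uparrow}\otimes1)=\mathrm{id}.$$
Compose with $i\otimes1$ and $p\otimes1$. By (H2), the factor $D_{V_\kappa,\uparrow}$ becomes $x^{2|\kappa|}q^{2c(\square)}$.

Now undo $D_{\uparrow,V_\mu^*}$ by $|\mu|$ crossing changes. This writes it as $x^{-2|\mu|}\,\mathrm{id}$ plus terms in which the upward strand is smoothed with a downward one. These terms factor through $\downarrow^{|\mu|-1}$, hence through objects $V_\nu^*$. Only $\nu=\mu-\square'$ can occur, since $\operatorname{Hom}(\uparrow\otimes V_\mu^*,V_\nu^*)\cong\operatorname{Hom}(V_\nu\otimes\uparrow,V_\mu)$. Collecting the scalars gives (ii).

Part (iii) follows by reversing all orientations. $\square$

**Theorem 1.** *In $\mathcal S$ the following hold.*

(i) *If $|\lambda|=|\mu|$ and $\lambda\ne\mu$, then $P_{\lambda\mu}=0$.*

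(ii) *For all $\lambda,\mu$, the functor $\Omega$ gives an isomorphism*
$$\operatorname{Hom}_{\mathcal S}(P_\lambda,P_\mu)\ \xrightarrow{\ \cong\ }\ \Big(\prod_{\square\in\lambda\setminus\mu}b_\square\Big)R\ \subset R,$$
*under which composition is multiplication.*

*In particular, the relative skein modules of $S^2\times I$ of winding number zero are free.*

*Proof.* (i) We use induction on $|\lambda|$.

Suppose first that $\lambda=\kappa+\square$ and $\mu=\kappa+\square'$ for some $\kappa$. Then $c(\square)\neq c(\square')$, so $C_\lambda-C_\mu$ is a unit. Lemma 2(i) gives $P_{\lambda\mu}=0$.

Otherwise all the objects $P_{\lambda-\square,\mu-\square'}$ vanish by induction. By Lemma 2(ii) and (iii), the identity is then annihilated by $b_\square$ for every removable box $\square$ of $\lambda$ or of $\mu$. If all these boxes had the same content, $\lambda$ and $\mu$ would be rectangles with the same area and the same corner content, hence equal. So two of the annihilating elements generate the unit ideal, and $P_{\lambda\mu}=0$.

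(ii) By (i) and Lemma 1, the morphisms $P_\lambda\to P_\mu$ are spanned by composites that descend to some $P_\kappa$, with $\kappa\subset\lambda\cap\mu$, and then ascend. By (1), such a composite has value $\Delta_\lambda/\Delta_\kappa$. So the image of $\Omega$ is the stated ideal.

It remains to prove injectivity, which we do by induction on $|\lambda|+|\mu|$. The case $\lambda=\mu=\emptyset$ is clear. By (i) and Lemma 2(ii), for every removable box $\square$ of a partition $\nu$,
$$b_\square\,\mathrm{id}_{P_\nu}\ \text{ is a sum of morphisms factoring through }P_{\nu-\square}. \tag{3}$$

Let $f:P_\lambda\to P_\mu$ satisfy $\Omega(f)=0$. By induction, the composite of $f$ with any morphism $P_{\lambda-\square}\to P_\lambda$, or with any morphism $P_\mu\to P_{\mu-\square}$, is zero. By (3), $b_\square f=0$ for every removable box of $\lambda$ or of $\mu$.

If one of the two partitions has two removable boxes, their contents differ, and $f=0$. So we may assume that each partition is a rectangle or is empty. There are three cases.

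- *$|\lambda|\ge|\mu|$ and $\lambda\neq\mu$.* Every spanning composite begins with the only morphism $d$ leaving $P_\lambda$. So $f=gd$ for some $g$. Since $\Omega(d)\ne0$, we have $\Omega(g)=0$, and $g=0$ by induction.

- *$|\lambda|<|\mu|$.* In the same way $f=ug$ with $\Omega(g)=0$, so $g=0$.

- *$\lambda=\mu$.* Let $\square$ be the corner and $\kappa=\lambda-\square$. By induction,
$$\operatorname{End}(P_\kappa)=R,\qquad \operatorname{Hom}(P_\kappa,P_\lambda)=Ru,\qquad \operatorname{Hom}(P_\lambda,P_\kappa)=Rd.$$
So $f$ is a combination of $\mathrm{id}$ and $ud$, and (3) says that $b_\square\,\mathrm{id}=\gamma\,ud$ for some $\gamma\in R$. Applying $\Omega$ shows that $\gamma$ is a unit. Hence $ud$ is a scalar, so $f$ is a scalar, and $f=0$. $\square$

Comparing values under $\Omega$ gives the following identities in $\mathcal S$, where $\lambda=\kappa+\square$:
$$\mathrm{coev}_\lambda\,\mathrm{ev}_\lambda=\Delta_\lambda\,\mathrm{id}_{P_\lambda},\qquad u\,\mathrm{coev}_\kappa=\mathrm{coev}_\lambda,\qquad \mathrm{ev}_\kappa\,d=\mathrm{ev}_\lambda, \tag{4}$$
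$$d\,\mathrm{coev}_\lambda=\frac{\Delta_\lambda}{\Delta_\kappa}\,\mathrm{coev}_\kappa,\qquad \mathrm{ev}_\lambda\,u=\frac{\Delta_\lambda}{\Delta_\kappa}\,\mathrm{ev}_\kappa. \tag{5}$$

We shall also need the standard cutting formula (see [Wa, GJS]). Let $M'$ be obtained from $M$ by cutting along an embedded sphere. Let $S(M';X,Y)$ be its relative skein module with boundary values $X$ and $Y$ on the two new boundary spheres. Then
$$S(M)=\Big(\bigoplus_X S(M';X,X)\Big)\Big/\big(fy-yf\big), \tag{6}$$
where $f\in\operatorname{Hom}_{\mathcal S}(Y,X)$ and $y\in S(M';X,Y)$.

This holds because an isotopy is a product of isotopies supported either away from the sphere or in a collar of it, and skein relations can be moved off the sphere. By Lemma 1 it suffices to let $X$ and $Y$ run over the objects $P_{\lambda\mu}$, and $f$ over the morphisms $u$ and $d$.

## 4. Construction of traces

By (6), $S(S^1\times S^2)$ is the quotient of $\bigoplus_X\operatorname{End}_{\mathcal S}(X)$ by all commutators $fg-gf$. So every functor from $\mathcal S$ to free modules of finite rank gives a linear form on $S(S^1\times S^2)$, by taking traces.

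Let $Q_{\lambda\mu}$ be the closure of the identity of $P_{\lambda\mu}$. These elements are the images of the Young idempotent basis of the skein module of the solid torus. Let $F_\ell$ be the span of those of size at most $\ell$.

By Lemma 1, an endomorphism of $P_{\lambda\mu}$ is a scalar plus a sum of terms $ugd$. The closure of $ugd$ equals that of $gdu$, which is an endomorphism of a smaller object. By induction we obtain:
$$\text{the closure of any endomorphism factoring through an object of size at most }\ell\text{ lies in }F_\ell. \tag{7}$$
In particular the $Q_{\lambda\mu}$ span $S(S^1\times S^2)$.

The functor $\Omega$ gives a first trace,
$$\tau_\infty:S(S^1\times S^2)\to R,\qquad \tau_\infty(Q_{\lambda\mu})=\delta_{\lambda\mu}.$$
This is the invariant of [GZ1] and [LR]. The other traces take values in quotients of $R$.

For $m,n\ge0$, call $\lambda$ an *$(m|n)$-hook* if it does not contain the box $(m+1,n+1)$. Writing $\lambda'$ for the transpose, put
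$$\operatorname{wt}(\lambda)=\big(\lambda_1,\dots,\lambda_m\ \big|\ \max(\lambda'_1-m,0),\dots,\max(\lambda'_n-m,0)\big),$$
$$\beta=(1,\dots,1\,|\,{-1},\dots,-1).$$
A hook is determined by its weight.

**Definition 2.** A triple $\alpha=(m,n,k)$, with $m,n\ge0$ and $k\in\mathbb Z$, is *admissible* if $k=0$ or $m\ne n$. Put
$$I_\alpha=\big(b_{m-n},\ x^{2k(m-n)}q^{2k}-1\big)\subset R,$$
$$(\lambda_\alpha,\mu_\alpha)=\begin{cases}\big((m+1)\times(n+1),\ (m+1)\times(n+1)\big)&\text{if }k=0,\\ \big(m\times(n+k),\ (m+k)\times n\big)&\text{if }k>0,\\ \big((m-k)\times n,\ m\times(n-k)\big)&\text{if }k<0.\end{cases}$$
We set $\varepsilon_\alpha(\lambda,\mu)=1$ in the following two cases, and $\varepsilon_\alpha(\lambda,\mu)=0$ otherwise:

- $k=0$, and $\lambda=\mu$ contains the box $(m+1,n+1)$;
- $k\neq0$, both $\lambda$ and $\mu$ are $(m|n)$-hooks, and $\operatorname{wt}(\lambda)=\operatorname{wt}(\mu)+k\beta$.

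For a triple that is not admissible, the ideal defined by the same formula is all of $R$.

**Lemma 3.** *We have $\varepsilon_\alpha(\lambda_\alpha,\mu_\alpha)=1$. If $\varepsilon_\alpha(\lambda,\mu)=1$, then $\lambda\supset\lambda_\alpha$ and $\mu\supset\mu_\alpha$.*

*A pair of nonempty partitions equals $(\lambda_\alpha,\mu_\alpha)$ for at most one $\alpha$. The pair $(r\times s,\emptyset)$, with $r,s\geq1$, arises exactly from $(r,0,s)$ and $(0,s,-r)$, and the two ideals $I_\alpha$ are comaximal. The same holds for $(\emptyset,r\times s)$, with the sign of $k$ reversed.*

*Proof.* The first two claims are clear for $k=0$, and the case $k<0$ is symmetric to the case $k>0$.

Let $k>0$. The weights of $\lambda_\alpha$ and $\mu_\alpha$ are $(n+k,\dots,n+k\,|\,0,\dots,0)$ and $(n,\dots,n\,|\,k,\dots,k)$, which differ by $k\beta$.

Conversely, suppose $\varepsilon_\alpha(\lambda,\mu)=1$. The last $n$ coordinates of $\operatorname{wt}(\mu)$ are at least $k$, so $\mu\supset(m+k)\times n$. Then $\lambda_i=\mu_i+k\ge n+k$ for $i\le m$.

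The remaining claims are read off from Definition 2, using $(b_r,b_{-s})=R$. $\square$

We use the following facts about finite-dimensional weight modules of $U_q(\mathfrak{gl}(m|n))$, over a field of characteristic zero with $q$ transcendental [BKK, Mi, QS].

- These modules form a ribbon category. The vector representation defines a ribbon functor $G$ on $\mathcal C$, with $x=1$ and $a=q^{m-n}$.
- $G(V_\lambda)$ is zero unless $\lambda$ is an $(m|n)$-hook. For a hook it is absolutely simple, with highest weight $\operatorname{wt}(\lambda)$.
- There is a one-dimensional module $B$ of weight $k\beta$, the $k$-th power of the Berezinian. Only the Cartan part of the $R$-matrix acts on it. Its double braiding with the vector representation is therefore the scalar $q^{2k}$.

**Proposition 1.** *For every admissible $\alpha$ there is an $R$-linear map*
$$\tau_\alpha:S(S^1\times S^2)\to R/I_\alpha\qquad\text{with}\qquad\tau_\alpha(Q_{\lambda\mu})=\varepsilon_\alpha(\lambda,\mu).$$

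*Proof.* The ring $R/I_\alpha$ embeds in a finite product of fields of characteristic zero in which $q$ is transcendental. To see this, put $R_0=\mathbb Z[q^{\pm1},\{n\}^{-1}\ (n\ge1)]$. Then $R/I_\alpha$ is finite and free over $R_0$ if $k\neq0$, and over $R_0[x^{\pm1}]$ if $k=0$. In both cases it is separable over the fraction field.

The $Q_{\lambda\mu}$ span, and the prescribed values are integers. So it suffices to construct $\tau_\alpha$ with values in each of these fields, which we may enlarge. In such a field, $a=\eta q^{m-n}$ with $\eta=\pm1$.

Grade the modules by the sum of the coordinates of their weights. Multiply the braiding of modules of degrees $e,e'$ by $x^{ee'}$, and the twist in degree $e$ by $\eta^ex^{e^2}$. This is again a ribbon structure, and $G$ now has the given parameters $x$ and $a$.

The module $B$ has degree $k(m-n)$. Its double braiding with $G(\uparrow)$ becomes $x^{2k(m-n)}q^{2k}=1$, and so its double braiding with $G(\downarrow)$ is also trivial.

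Put $W(X)=\operatorname{Hom}(B,G(X))$, counting maps of both parities. We check that $W$ satisfies (2). Let $Y$ be $G(\uparrow)$ or $G(\downarrow)$, and let $f:B\to G(X)\otimes Y$. By naturality, the twist of $G(X)\otimes Y$ acts on $f$ by the scalar $\theta_B$.

Now regard $f$ as a map $B\otimes Y^*\to G(X)$. By naturality again, the twist of $G(X)$ acts on $f$ by $\theta_{B\otimes Y^*}=\theta_B\theta_Y$. The double braiding is the twist of the product divided by the twists of the two factors. So it acts on $f$ by
$$\theta_B\,(\theta_B\theta_Y)^{-1}\,\theta_Y^{-1}=\theta_Y^{-2}.$$
This is (2), so $W$ factors through $\mathcal S$.

The trace of $W$ sends $Q_{\lambda\mu}$ to $\dim\operatorname{Hom}(B\otimes G(V_\mu),G(V_\lambda))$. This dimension is $1$ if $\lambda$ and $\mu$ are hooks with $\operatorname{wt}(\lambda)=\operatorname{wt}(\mu)+k\beta$, and it is $0$ otherwise. For $k\neq0$ this trace is $\tau_\alpha$. For $k=0$ we obtain $\tau_\alpha$ by subtracting it from $\tau_\infty$. $\square$

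## 5. Invariants of links in $S^1\times S^2$

We now show that there are no further traces.

**Lemma 4.** *Let $\ell=|\lambda|+|\mu|>0$ and $J=\{r\in R: rQ_{\lambda\mu}\in F_{\ell-1}\}$. Then $J$ contains the intersection of the ideals $I_\alpha$ with $(\lambda_\alpha,\mu_\alpha)=(\lambda,\mu)$. If there is no such $\alpha$, then $J=R$.*

*Proof.* Assume $J\neq R$, and compute in the nonzero ring $R/J$. Put $w=|\lambda|-|\mu|$ and $\xi=x^{2w}$. By Lemma 2 and (7),
$$\xi a^2q^{2c(\square)}=1,\qquad a^2q^{2c(\square')}=\xi,\qquad \xi(\delta+zaC_\lambda)=\delta+zaC_\mu, \tag{8}$$
for all removable boxes $\square$ of $\lambda$ and $\square'$ of $\mu$.

Since $q^{2c}-q^{2c'}$ is a unit for $c\neq c'$, each partition has at most one removable box. So each is a rectangle or is empty.

Suppose $w=0$. The two rectangles then have the same corner content and the same area, so they are equal. If $\lambda=\mu=(m+1)\times(n+1)$, then (8) gives $b_{m-n}\in J$, as required.

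Now let $w\ne0$. For the rectangle $r\times s$ put $c=s-r$, $h=r+s$ and
$$E=q^{2s}+q^{-2r}=q^c(q^h+q^{-h}).$$
Summing two geometric series gives $z^2C_{r\times s}=E-q^{2c}-1$. Hence
$$az\,(\delta+zaC_{r\times s})=a^2E-a^2q^{2c}-1. \tag{9}$$

*Both partitions are nonempty.* Write $\lambda=r\times s$ and $\mu=r'\times s'$, and use primes for the data of $\mu$. By (8) and (9),
$$\xi E=E',\qquad \xi^2=q^{2(c'-c)}.$$
Squaring the first equation gives $(q^h+q^{-h})^2=(q^{h'}+q^{-h'})^2$, that is, $\{h-h'\}\{h+h'\}=0$. So $h=h'$.

The element $q^h+q^{-h}=\{2h\}/\{h\}$ is a unit, so $\xi=q^{c'-c}$. Put $k=s-s'=r'-r$, which is nonzero because $w\neq 0$. Then
$$\xi q^{2k}=1,\qquad a^2=q^{-c-c'}=q^{2(r-s')}.$$
Take $\alpha=(r,s',k)$ if $k>0$, and $\alpha=(r',s,k)$ if $k<0$. Then $(\lambda,\mu)=(\lambda_\alpha,\mu_\alpha)$, and the last two equations say that $I_\alpha\subset J$.

*One partition is empty.* By symmetry, let $\lambda=r\times s$ and $\mu=\emptyset$. By (8) and (9),
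$$\xi a^2q^{2c}=1,\qquad \xi a^2E-\xi-a^2=0.$$
Eliminating $a^2$ gives
$$(\xi-q^{-2s})(\xi-q^{2r})=0.$$
The two factors are comaximal. Together with $\xi a^2q^{2c}-1$, they generate $I_{(r,0,s)}$ and $I_{(0,s,-r)}$ respectively. So $J$ contains the intersection of these two ideals. $\square$

**Theorem 2.** *The traces $\tau_\infty$ and $\tau_\alpha$ define an isomorphism*
$$S(S^1\times S^2)\ \xrightarrow{\ \cong\ }\ R\oplus\bigoplus_{\alpha\ \mathrm{admissible}}R/I_\alpha .$$
*The free summand is generated by the empty link $\varnothing$. If $e_\alpha$ is the generator of $R/I_\alpha$, then*
$$Q_{\lambda\mu}=\delta_{\lambda\mu}\,\varnothing+\sum_\alpha\varepsilon_\alpha(\lambda,\mu)\,e_\alpha. \tag{10}$$

*Proof.* By Lemma 3, only finitely many $\tau_\alpha$ are nonzero on a given $Q_{\lambda\mu}$. So the traces define a map $\Phi$ into the direct sum.

Filter the target by giving $R$ degree $0$ and $R/I_\alpha$ degree $|\lambda_\alpha|+|\mu_\alpha|$. By Lemma 3, $\Phi$ respects the filtrations. It is an isomorphism on $F_0=R\varnothing$.

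For $\ell>0$, Lemma 4 gives the first of the two maps
$$\bigoplus_{|\lambda|+|\mu|=\ell}\ R\Big/\!\!\bigcap_{(\lambda_\alpha,\mu_\alpha)=(\lambda,\mu)}\!\!I_\alpha\ \twoheadrightarrow\ F_\ell/F_{\ell-1}\ \xrightarrow{\ \Phi\ }\bigoplus_{|\lambda_\alpha|+|\mu_\alpha|=\ell}R/I_\alpha .$$
By Lemma 3, their composite is the isomorphism of the Chinese remainder theorem. So both maps are isomorphisms. By induction on $\ell$, $\Phi$ is an isomorphism. Formula (10) restates the values of the traces. $\square$

In winding number zero there is one torsion generator $e_\square=e_{(i-1,j-1,0)}$ for each box $\square=(i,j)$ of the quadrant. Its annihilator is $(b_\square)$, and (10) becomes
$$Q_{\lambda\mu}=\delta_{\lambda\mu}\Big(\varnothing+\sum_{\square\in\lambda}e_\square\Big)\qquad\text{for }|\lambda|=|\mu|. \tag{11}$$

**Corollary 1.** *Put $v=x=a^{-1}$ and $\bar R=R/(xa-1)$. Over $\bar R$, the unframed third skein module of $S^1\times S^2$ is*
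$$\bar R\ \oplus\bigoplus_{m,n\ge0}\bar R/(v^2-q^{2(n-m)})\ \oplus\bigoplus_{k\neq0}\ \bigoplus_{\substack{m,n\ge0\\|m-n|=1}}\bar R/(v^2-q^{2(n-m)}).$$

*Proof.* Modulo $xa-1$ and $b_{m-n}$, the second generator of $I_\alpha$ becomes $q^{2k(1-(m-n)^2)}-1$. This is zero if $k=0$ or $|m-n|=1$, and it is a unit otherwise. $\square$

To compute the class of a link, one expands it in the basis $Q_{\lambda\mu}$ of the solid torus and applies (10). For example, two oppositely oriented parallel copies of the core give $\varnothing+e_{(0,0,0)}$. The closure of a positive crossing on two strands is $x(qQ_{(2),\emptyset}-q^{-1}Q_{(1,1),\emptyset})$. In the unframed module it equals $v\big(q\,e_{(1,0,2)}-q^{-1}e_{(0,1,-2)}\big)$.

## 6. Connected sums

Let $M$ be connected, and let $M^\circ$ be $M$ minus an open ball. Removing the ball does not change the skein module.

Let $A_\lambda(M)$ and $B_\lambda(M)$ be the relative skein modules of $M^\circ$ with $P_\lambda$ on the new boundary sphere, regarded as outgoing and as incoming respectively. Morphisms of $\mathcal S$ act on the left of the $A_\lambda$ and on the right of the $B_\lambda$.

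Let $J_\lambda(M)\subset S(M)$ be spanned by the skeins that meet some ball in a single unknotted strand coloured by $V_\lambda$. Moving that ball to the standard position shows that
$$J_\lambda(M)=\mathrm{ev}_\lambda\,A_\lambda(M)=B_\lambda(M)\,\mathrm{coev}_\lambda.$$
If $\kappa\subset\lambda$, then $V_\lambda$ is a summand of $V_\kappa\otimes\uparrow^{|\lambda|-|\kappa|}$, so $J_\lambda(M)\subset J_\kappa(M)$. Finally, put $R'=R[b_N^{-1}:N\in\mathbb Z]$.

**Theorem 3.** *For connected oriented 3-manifolds $M_1$ and $M_2$,*
$$S(M_1\#M_2)\ \cong\ \Big(\bigoplus_\lambda A_\lambda(M_1)\otimes B_\lambda(M_2)\Big)\Big/\big(fy\otimes y'-y\otimes y'f\big),$$
*where $f$ runs over the morphisms $u$ and $d$ attached to the edges of Young's lattice. The image of this module in*
$$S(M_1\#M_2)\otimes R'\cong S(M_1)\otimes S(M_2)\otimes R'$$
*is the image of*
$$\sum_\lambda\Delta_\lambda^{-1}\,J_\lambda(M_1)\otimes J_\lambda(M_2).$$

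*Proof.* A link meets a separating sphere with algebraic intersection number zero. So the presentation follows from (6) and Theorem 1(i).

By Theorem 1(ii), over $R'$ every $P_\lambda$ is isomorphic to $P_\emptyset$, whose endomorphisms are the scalars. This gives the tensor product over $R'$, as in [GZ2].

By (4), an element $y\otimes y'$ of the $\lambda$-summand satisfies
$$\Delta_\lambda\,(y\otimes y')=\mathrm{ev}_\lambda y\otimes y'\mathrm{coev}_\lambda.$$
This gives the description of the image. $\square$

**Corollary 2.** *For $g\ge2$, the quotient of $S(\#^g\,S^1\times S^2)$ by its torsion submodule is isomorphic to $R'$. In particular it is neither free nor finitely generated over $R$.*

*Proof.* By Theorems 2 and 3, the module becomes $R'$ after tensoring with $R'$. So its torsion-free quotient is its image in $R'$.

Write the manifold as $M_1\#M_2$, where both summands contain $S^1\times S^2$ as a connected summand. Each $J_\lambda(M_i)$ contains $Q_{\lambda\lambda}$, which maps to $1$ by (11). So the image contains every $\Delta_\lambda^{-1}$. By (H3), every product of elements $b_N$ divides some $\Delta_\lambda$. Hence the image is all of $R'$. $\square$

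For $N\geq1$ let $(1^N)$ be the column with $N$ boxes, and define
$$S_N(M)=S(M)\big/\big(b_NS(M)+J_{(1^{N+1})}(M)\big).$$
This is the $GL_N$ skein module: one sets $a^2=q^{2N}$ and kills the antisymmetrizer on $N+1$ strands.

**Theorem 4.** *For every connected oriented 3-manifold $M$ and every $N\ge1$, the module $S_N(M)$ is a direct summand of $S(M\#(S^1\times S^2))$. It is embedded by*
$$\iota_N(L)=L\sqcup\big(Q_{(1^N)(1^N)}-Q_{(1^{N+1})(1^{N+1})}\big).$$

*Proof.* Put $M^+=M\#(S^1\times S^2)$. We first show that, for every $\lambda$,
$$J_\lambda(M)\sqcup(Q_{\lambda\lambda}-\varnothing)=0\quad\text{in }S(M^+). \tag{12}$$

Let $y\in A_\lambda(S^1\times S^2)$ consist of two parts. The first is a $V_\lambda$-coloured arc that leaves the boundary sphere, runs once around $S^1$, and returns. The second is a $V_\lambda$-coloured circle running beside it in the opposite direction.

Both the boundary sphere and the non-separating sphere meet $y$ in $P_\lambda$. We may therefore apply the first identity of (4) in a collar of either one.

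At the boundary sphere it closes up the arc, and gives $\Delta_\lambda y=\mathrm{coev}_\lambda\sqcup Q_{\lambda\lambda}$. At the non-separating sphere it joins the arc to the circle. The resulting arc retracts to a trivial one, so $\Delta_\lambda y=\mathrm{coev}_\lambda\sqcup\varnothing$. Subtracting and pairing with $B_\lambda(M)$ proves (12).

Now take $\lambda=(1^{N+1})$ and $\square=(N+1,1)$. By (11), $Q_{\lambda\lambda}-\varnothing$ is the sum of the generators attached to the boxes of this column. Multiplication by $b_0b_1\cdots b_{N-1}$ kills all of them except $e_\square$, and it multiplies $e_\square$ by a unit. So (12) gives $J_\lambda(M)\sqcup e_\square=0$.

Also $b_Ne_\square=0$, and $\iota_N(L)=-L\sqcup e_\square$ by (11). Thus $\iota_N$ is well defined on $S_N(M)$.

We next construct a left inverse $\rho$. Cut $M^+$ along the non-separating sphere. The result $M'$ is $M$ minus two balls. Let $\rho$ be zero on the summands of (6) with nonzero winding number. For $y\in S(M';P_\lambda,P_\lambda)$, put
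$$\rho(y)=\begin{cases}\Delta_\lambda^{-1}\ \mathrm{ev}_\lambda\,y\,\mathrm{coev}_\lambda\in S_N(M)&\text{if }\lambda\text{ has at most }N\text{ rows},\\ 0&\text{otherwise}.\end{cases}$$
In the first case no box of $\lambda$ has content $-N$, so $\Delta_\lambda$ is invertible modulo $b_N$.

We check the relations of (6). Let $\lambda=\kappa+\square'$ and $y\in S(M';P_\lambda,P_\kappa)$, and put $Y=\mathrm{ev}_\kappa\,y\,\mathrm{coev}_\lambda$. By (4) and (5), capping off $yu$ gives $Y$, and capping off $uy$ gives $(\Delta_\lambda/\Delta_\kappa)Y$.

If $\lambda$ has at most $N$ rows, it follows that $\rho(yu)=\Delta_\kappa^{-1}Y=\rho(uy)$. Otherwise $Y\in J_\lambda(M)\subset J_{(1^{N+1})}(M)$, and both values are zero. The same argument applies to $d$. So $\rho$ is well defined on $S(M^+)$.

Finally, capping off $Q_{\lambda\lambda}$ produces a $V_\lambda$-coloured unknot, whose value is $\Delta_\lambda$. Hence $\rho(L\sqcup Q_{\lambda\lambda})$ equals $L$ if $\lambda$ has at most $N$ rows, and equals $0$ otherwise. Therefore $\rho\,\iota_N=\mathrm{id}$. $\square$

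**Remarks.** (i) Theorem 2 answers the question left open in [GZ1]. The torsion disappears as soon as all the elements $v^2-s^{2N}$ are inverted, but it is nonzero at each of them. The summands with $m,n\ge1$ are annihilated by $\tau_\infty$ and by all the traces coming from the ordinary groups $GL_N$. They are detected by the supergroups.

(ii) The images of the maps $\iota_N$ are annihilated by the pairwise comaximal elements $b_N$, so their sum is direct. Thus the single module $S(M\#(S^1\times S^2))$ contains $\bigoplus_{N\geq1}S_N(M)$. A computation of the HOMFLYPT skein modules of all 3-manifolds over $R$ would therefore include a computation of all their $GL_N$ skein modules.

(iii) The hypothesis that the $\{n\}$ are invertible is used from (H1) onwards. When $q$ is a root of unity, boxes with different contents can give the same eigenvalue, and the reduction to rectangles in Lemma 4 fails. That case remains open.
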